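# QCD Odderon: geometric scaling from non-linear evolution with the full BFKL kernel

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the large-rapidity solution of the non-linear Odderon equation with the complete leading-order BFKL kernel at fixed coupling, with or without feedback of the Odderon on the Pomeron. We prove that it has three features. (i) Up to an overall factor, the Odderon converges to a universal function of $rQ_s$ times the first azimuthal harmonic. (ii) This factor is $t^{\beta}e^{-\lambda t}$, where $t=\bar\alpha_SY$, $\lambda\simeq4.131$ and $\beta\simeq0.996$. (iii) Both exponents are fixed by the linear eigenvalues, and at $rQ_s\ll1$ the profile behaves as $(rQ_s)^{2.088}\ln(1/rQ_s)$. The rate $\lambda$ and the power $2.088$ confirm a matching argument of Motyka. The exponent $\beta$, the logarithm and the convergence to a unique profile are new.

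## I. Introduction

The comparison of TOTEM and D0 data [1] has renewed interest in the Odderon, the C-odd partner of the Pomeron. In linear evolution its intercept equals one [2,3]. In the Colour Glass Condensate it is absorbed by the Pomeron, and the corresponding extension of the Balitsky–Kovchegov (BK) equation [4] was derived in Refs. [3,5].

The literature disagrees on the solution of this equation. Contreras, Levin, Meneses and Sanhueza [6] solved it with the leading-twist kernel. They found that the Odderon falls with energy, does not show geometric scaling, and cannot be obtained near the saturation scale from linear evolution. Numerical solutions at moderate rapidity also show a decrease and no scaling [7–9]. Earlier, Motyka [10] had matched a linear to a saturated regime in momentum space. He proposed a scaling function multiplied by $e^{-\lambda t}$, and gave the values of $\lambda$ and of the anomalous dimension $\gamma_O$ used below. His argument is approximate, and it determines neither the pre-exponential factor nor the profile.

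In this paper we settle the question for the full kernel. For the initial conditions of Section II we prove that

$$
O(\mathbf r,Y)= t^{\beta}e^{-\lambda t}\Big[(\mathbf a\cdot\hat{\mathbf r})\,\mathcal F(rQ_s)+o(1)\Big],\qquad \beta=\frac32\Big(\frac{\gamma_O}{\gamma_c}-1\Big),
\tag{1}
$$

at fixed $rQ_s$. The target enters only through the normalization of $Q_s$ and a constant vector $\mathbf a$. The precise statement is in Section IV C.

We build on the absorptive boundary of Mueller and Triantafyllopoulos [11] and the travelling waves of Munier and Peschanski [12]. From the theory of the Fisher–KPP equation we take the Feynman–Kac approach [13], which Graham [14] applied to non-local kernels, and the matching of the front to a diffusion region [15]. The asymptotics of the Pomeron is known [11,12]. We derive it again because we need uniform bounds, and need them in the presence of the Odderon.

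## II. Balitsky–Kovchegov equation with the full kernel

We treat the impact parameter as a parameter of the initial condition, as in Refs. [7–10]. The C-even amplitude $N$ and the C-odd amplitude $O$ obey

$$
\begin{aligned}
\partial_tN&=\int\frac{d^2r_1}{2\pi}\frac{r^2}{r_1^2r_2^2}\big[N_1+N_2-N-N_1N_2+\epsilon\, O_1O_2\big],\\
\partial_tO&=\int\frac{d^2r_1}{2\pi}\frac{r^2}{r_1^2r_2^2}\big[O_1+O_2-O-N_1O_2-O_1N_2\big].
\end{aligned}
\tag{2}
$$

Here $\mathbf r_2=\mathbf r-\mathbf r_1$, and the indices label the arguments. The equation of Refs. [3,6] has $\epsilon=0$, and the coupled system of Ref. [5] has $\epsilon=1$. We treat both.

We work with the transforms

$$
P(\mathbf k)=\int\frac{d^2r}{2\pi r^2}\cos(\mathbf k\cdot\mathbf r)\,N,\qquad
\Psi(\mathbf k)=\int\frac{d^2r}{2\pi r^2}\sin(\mathbf k\cdot\mathbf r)\,O .
$$

In this representation the non-linear terms are local [4,10]. With $\Phi=P+\epsilon\Psi$, whose even part is $P$, Eq. (2) becomes

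$$
\partial_t\Phi=\mathcal K\Phi-\Phi^2,\qquad \partial_t\Psi=\mathcal K\Psi-2P\Psi .
\tag{3}
$$

Let $x=\ln k^2$, and let $\varphi$ be the azimuth of $\mathbf k$. On the harmonic $e^{\pm in\varphi}$ the BFKL operator $\mathcal K$ acts as

$$
\mathcal K_nf(x)=\int du\Big[\nu_n(u)f(x+u)-\frac{f(x)}{e^{|u|}-1}\Big],\qquad \nu_n(u)=\frac{e^{-n|u|/2}}{|1-e^{-u}|}.
\tag{4}
$$

Its eigenvalue on $e^{-\gamma x}$, for $-\frac n2<\gamma<1+\frac n2$, is

$$
\chi_n(\gamma)=2\psi(1)-\psi\big(\gamma+\tfrac n2\big)-\psi\big(1-\gamma+\tfrac n2\big).
$$

We define $\gamma_c$, $v$, $\gamma_O$ and $\lambda$ by

$$
v=\chi_0'(\gamma_c)=\frac{\chi_0(\gamma_c)}{\gamma_c},\qquad \chi_1'(\gamma_O)=v,\qquad \lambda=v\gamma_O-\chi_1(\gamma_O).
\tag{5}
$$

Their values are $\gamma_c\simeq0.6275$, $v\simeq4.883$, $\gamma_O\simeq1.0441$ and $\lambda\simeq4.131$. Note that $\gamma_O>1$, because $\chi_1'(1)=4<v$.

Write $x_\pm=\max(\pm x,0)$. We assume that the initial conditions are continuous for $k\neq0$ and that

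$$
c_0(x_0-x)_+\le\Phi_0\le C(1+x_-)e^{-\gamma'x_+},\qquad |\Psi_0|\le Ce^{-\gamma''x_+},
\tag{6}
$$

for some $c_0>0$, $x_0$, $\gamma'>\gamma_c$ and $\gamma''>\gamma_O$.

The logarithmic growth at small $k$ corresponds to $N\to1$ for large dipoles. Two- and three-gluon exchange, $N\sim r^2$ and $O\sim r^3$ up to logarithms, allow any $\gamma'<1$ and $\gamma''<3/2$. For example, take

$$
N_0=1-e^{-r^2Q^2/4},\qquad O_0\propto(\mathbf e\cdot\mathbf r)\,r^2e^{-r^2Q'^2/4}.
\tag{7}
$$

Then $P_0=\frac12\Gamma(0,k^2/Q^2)$ and $\Psi_0\propto(\mathbf e\cdot\mathbf k)e^{-k^2/Q'^2}$. For $\epsilon=0$, Eq. (6) always holds. For $\epsilon=1$ it holds if $Q'<Q$ and $O_0$ is small enough.

We understand Eq. (3) in integral form, with $0\le\Phi\le e^{t\mathcal K}\Phi_0$. To construct $\Phi$, replace $\Phi^2$ by the Lipschitz function $\Phi\min(\Phi,M)$, solve by iteration, and take the monotone limit $M\to\infty$. The difference of two solutions obeys a linear equation with the non-negative potential $\Phi_1+\Phi_2$, so uniqueness follows from Eq. (10) below. The amplitude $O$ is the inverse transform of $\Psi$.

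## III. Linear evolution with an absorptive front

### A. The BFKL equation as a random walk

Let $(n,\gamma)$ be $(0,\gamma_c)$ or $(1,\gamma_O)$. In a linear equation $\partial_tf=\mathcal K_nf-Vf+\text{source}$, substitute

$$
f=e^{-\gamma x+\chi_n(\gamma)t}\,w(y,t),\qquad y=x-vt .
\tag{8}
$$

This gives

$$
\partial_tw=Lw-Vw+j,\qquad Lw=vw'+\int du\,\nu_n(u)e^{-\gamma u}\big[w(y+u)-w(y)\big].
\tag{9}
$$

The operator $L$ generates a random walk (Lévy process) $X_s$ with

$$
Le^{\theta y}=\Lambda(\theta)e^{\theta y},\qquad \Lambda(\theta)=\chi_n(\gamma-\theta)-\chi_n(\gamma)+v\theta .
$$

By Eq. (5) the walk has zero mean. Its variance per unit time is $\sigma^2=\chi_n''(\gamma)$.

For real $q\ne0$, $\mathrm{Re}\,\Lambda(iq)$ is negative. It behaves as $-\sigma^2q^2/2$ at small $q$ and as $-2\ln|q|$ at large $q$. Hence, for some $c_*,t_1>0$,

$$
|e^{s\Lambda(iq)}|\le(1+q^2)^{-c_*s},
$$

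and the density of $X_s$ is at most $C/\sqrt s$ for $s\ge t_1$. The density exists for every $s>0$, so solutions are continuous in $y$.

For $V\ge0$ the solution of Eq. (9) is given by the Feynman–Kac formula

$$
w(y,t)=\mathbb E_y\Big[Z_T\,w(X_T,t-T)+\int_0^TZ_s\,j(X_s,t-s)\,ds\Big],\qquad Z_s=e^{-\int_0^sV(X_u,t-u)du}.
\tag{10}
$$

The angle is easy to restore. By Eq. (4), a jump $u$ multiplies the harmonic $m$ by $e^{-|m||u|/2}$, which is convolution with a Poisson kernel in $\varphi$. Let $\langle\cdot\rangle$ be the average over $\varphi$, and $\|f\|=\langle f^2\rangle^{1/2}$. We use three consequences.

* **Comparison.** The evolution kernel is positive. Larger data, a larger source or a smaller potential give a larger non-negative solution.
* **Norm bound.** Suppose $f$ contains only harmonics $|m|\ge n$ and obeys $\partial_tf=\mathcal Kf-Bf+j$. Let $B(x,t)$ be a self-adjoint operator on these harmonics, with $B\ge V(x,t)\ge0$. Then $\|f\|$ is bounded by the solution of $\partial_tg=\mathcal K_ng-Vg+\|j\|$ with $g_0=\|f_0\|$. Indeed, in Eq. (10) for $\mathcal K_n$ each jump now carries the contraction $e^{-(|m|-n)|u|/2}$, and the evolution by $B$ has norm at most $e^{-\int V}$.
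* **Reflection.** Suppose $f_0$ is odd under $\varphi\to\pi-\varphi$, $f_0\cos\varphi\ge0$, $j=0$, and the potential is even under this reflection. Then $f\cos\varphi\ge0$ at all $t$. Indeed, Poisson kernels decrease with angular distance, so the direct kernel exceeds its mirror image on the half-circle. Multiplication by $e^{-V\,dt}$ also preserves the sign.

### B. Survival probability

Fix a small $\eta>0$ with $\Lambda(\pm2\eta)<\infty$. In this subsection $V(y,s)\ge0$ is written in the time of the walk, so that $Z_T=e^{-\int_0^TV(X_s,s)ds}$. All statements also hold for the adjoint walk, generated by $L^\dagger$.

**Lemma 1.**

(a) Let $V\ge\kappa>0$ for $y\le b(s)$, where $b$ varies by at most a fixed constant on $[0,1]$ and on each interval $[2^l,2^{l+1}]$. Then

$$
\mathbb E_yZ_T\le C\,\frac{1+(y-b(0))_+}{\sqrt{1+T}} .
\tag{11}
$$

(b) Let $V\ge\kappa$ for $y\le-z_0$, and $V\le Ce^{-2\eta y}$ for $y\ge0$. Then, uniformly in $y$ and $T$,

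$$
\mathbb E_y[(X_T)_+Z_T]=y_++O(1),\qquad \mathbb E_y[(X_T)_+^2Z_T]\le C(1+y_+)(1+y_++\sqrt T).
\tag{12}
$$

(c) If in addition $V$ is continuous and independent of $s$, the limit $h_V(y)=\lim_{T\to\infty}\mathbb E_y[(X_T)_+Z_T]$ exists. It is bounded below by a positive constant on each compact set. It is the only solution of $Lh=Vh$, in the form $h=\mathbb E[h(X_T)Z_T]$, for which $h-y_+$ is bounded.

*Proof.* Choose smooth functions $\rho$ and $g$ that are constant for $y\le-1$ and equal $y$ and $e^{-\eta y}$, respectively, for $y\ge0$. Since $Ly=0$ and the jumps have exponential tails,

$$
L\rho=O(e^{-2\eta y_+}),\qquad Lg=\Lambda(-\eta)e^{-\eta y_+}+O(e^{-2\eta y_+}),
$$

where $\Lambda(-\eta)>0$. Put

$$
H(y)=B_0+(\rho-g)(y+y_1),\qquad G(y)=B_0-g(y+y_1).
$$

Take $y_1$ large, and then $B_0$ large. Then $H\ge1$, $G\ge1$, and both $H-y_+$ and $G$ are bounded. Moreover, whenever $V\ge\kappa$ on $y\le0$,

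$$
(L-V)H\le0,\qquad (L-V)G\le-c'e^{-\eta y_+},\qquad (L-V)H^2\le C,
\tag{13}
$$

with $c'>0$. For $y>0$ the first two inequalities follow from the choice of $y_1$, and for $y\le0$ from the choice of $B_0$. The third holds because $LH^2-2HLH$ is bounded, $H$ being Lipschitz.

(a) Let $b_l$ be the infimum of $b$ on $[2^l,2^{l+1}]$, and define

$$
s_l=\mathbb EZ_{2^l},\qquad \mu_l=\mathbb E[H(X_{2^l}-b_l)Z_{2^l}].
$$

By Eq. (13), $\mathbb E[H(X_s-b_l)Z_s]\le\mu_l$ throughout the interval. Therefore $\mu_{l+1}\le\mu_l+C_1s_l$.

Next average $s_{l+1}\le\mathbb EZ_s$ over $s$ in the second half of the interval, and split according to the value of $X_s-b_l$:

* negative values contribute at most $2^{1-l}s_l/\kappa$, because the walk is absorbed there at a rate of at least $\kappa$;
* values in $(0,\delta2^{l/2})$ contribute at most $C\delta s_l$, by the bound on the density;
* larger values contribute at most $C\mu_l2^{-l/2}/\delta$.

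For a fixed small $\delta$ and all large $l$, this gives

$$
s_{l+1}\le\tfrac14s_l+C\mu_l2^{-l/2}.
$$

Hence $\mu_l+2C_1s_l$ grows in each step by at most a factor $1+C2^{-l/2}$. It therefore stays below $C(1+(y-b(0))_+)$. The recursion for $s_l$ now gives Eq. (11).

(b) Shift $H$ and $G$ by $z_0$. The inequality for $G$ gives $\mathbb E_y\int_0^\infty e^{-\eta(X_s)_+}Z_s\,ds\le C$. Also $\int_0^\infty VZ_s\,ds\le1$. Hence the integral in

$$
\mathbb E_y[\rho(X_T)Z_T]=\rho(y)+\mathbb E_y\int_0^T(L\rho-V\rho)(X_s)\,Z_s\,ds
$$

converges absolutely and is bounded uniformly in $y$. This proves the first estimate. The second follows by integrating the inequality for $H^2$ with the help of Eq. (11).

(c) The same identity gives the limit, since $\mathbb EZ_T\to0$. The Markov property gives $h_V=\mathbb E[h_V(X_T)Z_T]$. The walk reaches arbitrarily large $y$ in unit time with positive probability, which gives the lower bound. A bounded solution vanishes by Eq. (11), which gives uniqueness. ∎

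### C. Diffusion region

We now attach the potential to the front, whose position is $y=b(t)$ with

$$
b(t)=-c\ln(1+t),\qquad c=\frac{3}{2\gamma_c},\qquad z=y-b(t).
\tag{14}
$$

Define $\tilde w(z,t)=(1+t)^{3/2}w(z+b(t),t)$. Take $\theta\ge3\eta$ with $\Lambda(\theta)<\infty$, and put $\omega(z)=\min(e^{\theta z},e^{-\eta z})$. We consider Eq. (9) under two sets of conditions.

* **(H1)** $V\ge0$, and $V\ge\kappa>\Lambda(\theta)$ for $z\le-z_0$. Also $|w_0|\le C\omega$ and $|j|\le C(1+t)^{-3/2}\omega(z)$.
* **(H2)** $V\le Ce^{-2\eta z}$ for all $z$, and $|j|\le Ce^{-t}\omega(z)$.

**Lemma 2.** Under (H1),

$$
|\tilde w|\le C\min(e^{\theta z},1+z_+).
\tag{15}
$$

If (H2) also holds, there is a constant $A$ such that

$$
\sup_z\big|\tilde w-A\,z_+e^{-z^2/2\sigma^2t}\big|=o(\sqrt t).
\tag{16}
$$

If moreover $j=0$, $w_0\ge0$ and $w_0\not\equiv0$, then $A>0$.

*Proof. The bound.* Consider the Green function from $(z',s)$ to $(z,t)$, with $t-s\ge3t_1$. As is usual for ballot estimates, cut the time interval into thirds. Apply Eq. (11) to the adjoint walk in the first third and to the walk in the last third. Use the bound on the density in the middle third. The Green function is then at most

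$$
C(1+z_+)(1+z'_+)(1+t-s)^{-3/2}.
$$

For shorter intervals we use the fact that the evolution does not increase $\sup|w|$. Since

$$
\int_0^t(1+s)^{-3/2}(1+t-s)^{-3/2}ds\le C(1+t)^{-3/2},
$$

we obtain $|\tilde w|\le C(1+z_+)$. In the same way, Eq. (11) for the adjoint walk gives $\int|w|\,dy\le C(1+t)^{-1/2}$.

It follows that

$$
\partial_t|w|\le(L-\kappa)|w|+\kappa\mathbf 1_{z>-z_0}|w|+|j|\le(L-\kappa)|w|+C(1+t)^{\theta c-3/2}e^{\theta y}.
$$

Because $\Lambda(\theta)<\kappa$, integration gives $|\tilde w|\le Ce^{\theta z}$.

*The limit.* Write $\partial_tw=Lw-\Sigma$ with $\Sigma=Vw-j$. By Eq. (15) and (H2),

$$
|\Sigma|\le C(1+t)^{-3/2}e^{-\eta|z|}.
$$

Hence the first moment converges:

$$
M=\lim_{t\to\infty}\int y\,w\,dy=\int y\,w_0\,dy-\int_0^\infty dt\int y\,\Sigma\,dy .
\tag{17}
$$

Let $\hat w(q,t)=\int e^{iqy}w\,dy$. Its imaginary part obeys

$$
\partial_t\,\mathrm{Im}\,\hat w=-\tfrac12\sigma^2q^2\,\mathrm{Im}\,\hat w-\int\sin(qy)\,\Sigma\,dy+O\big(|q|^3(1+t)^{-1/2}\big).
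$$

We integrate this equation and use $|\sin qy|\le|qy|$ with dominated convergence. At fixed $p$ we find

$$
\sqrt t\;\mathrm{Im}\,\hat w(p/\sqrt t,t)\to pMe^{-\sigma^2p^2/2}.
$$

To return to $y$, fix a small $\delta$ and put $F=e^{\delta tL}w(\cdot,(1-\delta)t)$. The bounds on $\Sigma$ and on the density give

$$
\sup|w-F|\le Ct^{-3/2}\int_0^{\delta t}(1+u)^{-1/2}du\le C\sqrt\delta/t .
$$

The function $\sqrt t\,\mathrm{Im}\,\hat F(p/\sqrt t)$ has the same limit $pMe^{-\sigma^2p^2/2}$. It is dominated by $C(1+p^2/t)^{-c_*\delta t}$, which decreases with $t$ and is integrable for large $t$. We can therefore invert the sine transform. Letting $t\to\infty$ and then $\delta\to0$, we get, uniformly in $y$,

$$
w(y,t)-w(-y,t)=A\,t^{-3/2}y\,e^{-y^2/2\sigma^2t}+o(1/t),\qquad A=\sqrt{\frac2\pi}\,\frac{M}{\sigma^3}.
$$

By Eq. (15), $w=O(t^{-3/2}\ln t)$ on $y\le0$. Replacing $y$ by $z$ costs the same amount. This proves Eq. (16).

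*The sign.* Since $z\ge y$, the potential is at most the static potential $Ce^{-2\eta y}$. Let $h^\dagger$ be the function of Lemma 1(c) for this potential and the adjoint walk. Eq. (15) gives $\int y_-|w|\,dy\to0$. Hence

$$
M=\lim\int y_+w\,dy\ge\int w_0h^\dagger dy>0 .\qquad ∎
$$

### D. Scaling behaviour in the vicinity of the saturation momentum

Eq. (16) says nothing at fixed $z$. The next lemma carries the constant $A$ down to this region.

**Lemma 3.** Under (H1) and (H2) there is a constant $C$ such that, for every $K$,

$$
\limsup_{t\to\infty}\ \sup_{|z|\le K}|\tilde w-Az_+|\le C .
\tag{18}
$$

Suppose also that $V$, as a function of $z$, converges locally uniformly to a continuous function $V_\infty$. Then, uniformly in $z$,

$$
\tilde w=A\,h_{V_\infty}(z)\,e^{-z^2/2\sigma^2t}+o(1)\,(1+z_+).
\tag{19}
$$

*Proof.* Use Eq. (10) with $T=\delta t$ and $\delta<1/2$, measuring the walk from $b(t)$. During this time the front moves by at most $c\ln2$, so Lemma 1 applies with constants independent of $t$ and $\delta$. The source term is exponentially small.

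Insert Eq. (16) at time $t-T$. By Eq. (11), its error contributes $o(\sqrt t)\,\mathbb E_zZ_T=o(1)(1+z_+)$ to $\tilde w$. For $z\le\delta\sqrt t$, the second estimate in Eq. (12) allows us to drop the Gaussian factor at a cost $(C\sqrt\delta+o(1))(1+z_+)$. The first estimate in Eq. (12) then gives

$$
|\tilde w-Az_+|\le C+\big(C\sqrt\delta+o(1)\big)(1+z_+),\qquad z\le\delta\sqrt t .
\tag{20}
$$

Eq. (18) follows on letting $t\to\infty$ and then $\delta\to0$.

Now use Eq. (10) with $T$ fixed. As $t\to\infty$, the weight $Z_T$ converges to the weight built from $V_\infty$, and $h=h_{V_\infty}$ reproduces itself under this weight. By Eq. (18), $\tilde w-Ah$ is asymptotically bounded by one constant on every compact set. By Eq. (15) it is dominated by $C(1+z_+)$. Dominated convergence and Eq. (11) give

$$
\limsup_{t\to\infty}\sup_{|z|\le K}|\tilde w-Ah|\le C(1+K)/\sqrt T .
$$

Since $T$ is arbitrary, $\tilde w\to Ah$ locally uniformly.

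To obtain Eq. (19) for all $z$, use Eq. (15) for $z<-K$, Eq. (20) for $K<z\le\delta\sqrt t$, and Eq. (16) for $z>\delta\sqrt t$. Then let $K\to\infty$ and $\delta\to0$. ∎

## IV. Non-linear evolution for the Odderon

From now on $z=x-vt+c\ln(1+t)$. We take $\eta\le0.01$ smaller than both $\gamma'-\gamma_c$ and $\gamma''-\gamma_O$. We take $\theta=0.1$ unless stated otherwise.

### A. The Pomeron background

Here $(n,\gamma)=(0,\gamma_c)$. Since $c\gamma_c=3/2$, Eq. (8) reads $f=e^{-\gamma_cz}\tilde w$.

*Upper bound.* For any $\kappa$ we have $\Phi^2\ge(2\kappa\Phi-\kappa^2)\mathbf 1_{z\le0}$. Thus $\Phi$ lies below the solution of an isotropic linear problem with

$$
V=2\kappa\mathbf 1_{z\le0},\qquad j=\kappa^2(1+t)^{-3/2}e^{\gamma_cz}\mathbf 1_{z\le0}.
$$

For large $\kappa$ this problem satisfies (H1) with $\theta=\gamma_c-2\eta$. Eq. (15) gives

$$
\Phi\le U(z)\equiv Ce^{-2\eta z}.
\tag{21}
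$$

*Lower bound.* By Eq. (21), $\Phi\ge\Phi^-$, where

$$
\partial_t\Phi^-=\mathcal K_0\Phi^--U\Phi^-,\qquad \Phi_0^-=c_0(x_0-x)_+ .
$$

Lemmas 2 and 3 give $\Phi^-\to A^-e^{-\gamma_cz}h_U(z)$ locally uniformly, with $A^->0$. Fix $z_0>-x_0$. At finite $t$ the function $\Phi^-$ is continuous and positive on the strip $-z_0-5\le z\le-z_0$. Hence $\Phi$ has a positive lower bound on this strip for all $t\ge0$.

Let $f=c_1\ell$ with $\ell=(-z-z_0)_+$. For $\ell>0$, Eq. (4) gives

$$
\mathcal K_0\ell=\frac{\ell^2}2+\int_\ell^\infty\frac{u-\ell}{e^u-1}\,du\ge\frac{\ell^2}{2}.
$$

Therefore, for $c_1\le1/4$ and $\ell\ge5$,

$$
\partial_tf-\mathcal K_0f+f^2\le c_1\big(v-\ell^2/4\big)\le0 .
$$

For small $c_1$ we also have $f\le\Phi$ at $t=0$ and wherever $\ell\le5$. Apply the Feynman–Kac formula to $f-\Phi$, stopping the walk when it leaves the region $\ell>5$. The result is

$$
\Phi\ge c_1(-z-z_0)_+ .
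\tag{22}
$$

The bounds (21) and (22) also hold for $P$ and for $\bar\Phi=\langle\Phi\rangle=\langle P\rangle$. In particular, these functions satisfy the condition on $V$ in (H1) for any $\kappa$.

*Anisotropy.* The function $\Delta=\Phi-\bar\Phi$ obeys $\partial_t\Delta=\mathcal K\Delta-B\Delta$. Here $B\ge0$ is multiplication by $\Phi+\bar\Phi$, projected on the non-zero harmonics. We have $\|\Delta_0\|\le Ce^{-x/2}$ and $\chi_1(1/2)=0$. The norm bound and $v>4$ give

$$
\|P-\bar\Phi\|\le\|\Delta\|\le Ce^{-x/2}\le Ce^{-2t}e^{-z/2}.
\tag{23}
$$

*Convergence.* The average obeys

$$
\partial_t\bar\Phi=\mathcal K_0\bar\Phi-\bar\Phi^2-\|\Delta\|^2 .
$$

This is Eq. (9) with $V=\bar\Phi$ and $j=-e^{\gamma_cy}\|\Delta\|^2$. For $z\ge0$ we bound both factors $\|\Delta\|$ by Eq. (23). For $z<0$ we bound one by Eq. (23) and the other by Eq. (21). This gives $|j|\le Ce^{-2t}\omega(z)$, so (H1) and (H2) hold.

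The constant of Lemma 2 satisfies $A\ge A^->0$. We choose the unit of momentum, $Q_0$, so that $A=1$.

For $-T\le s\le0$ define $w_t(z,s)=(1+t)^{3/2}w(z+b(t),t+s)$. Up to an exponentially small source, it solves the autonomous equation

$$
\partial_sw_t=Lw_t-e^{-\gamma_cz}w_t^2 .
$$

Take two such functions at large times $t$ and $t'$. They may come from different initial conditions, each normalized to $A=1$. Their difference obeys a linear equation whose potential is the sum of the two averages, so Eq. (11) applies.

At $s=-T$ the difference is dominated by $C(1+z_+)$. By Eq. (18) it is asymptotically bounded by one constant on compact sets. At $s=0$ it is therefore asymptotically at most $C(1+z_+)/\sqrt T$, for every $T$. By the Cauchy criterion,

$$
\bar\Phi\to W(z)\quad\text{locally uniformly.}
\tag{24}
$$

The limit is continuous and independent of the initial condition and of $\epsilon$. Passing to the limit in the equation shows that $W$ is the BK travelling wave:

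$$
\mathcal K_0W+vW'-W^2=0,\qquad W=e^{-\gamma_cz}\big(z+O(1)\big)\ \text{ for } z\ge0 .
$$

### B. Equation for the leading harmonic

Now take $(n,\gamma)=(1,\gamma_O)$, for which $\sigma^2\simeq22.8$. Eq. (8) reads

$$
\Psi=(1+t)^{\beta}e^{-\lambda t}e^{-\gamma_Oz}\,\tilde w,\qquad \beta=c\gamma_O-\frac32 .
\tag{25}
$$

The power $-3/2$ is the cost of surviving the absorption. The power $c\gamma_O$ is the gain from the logarithmic delay of the Pomeron front. For the Pomeron itself the two cancel, while for the Odderon they do not.

The function $\Psi$ contains only odd harmonics, and its potential $2P$ obeys Eq. (22). The norm bound and Eq. (15) with $\theta=\gamma_O$ give

$$
\|\tilde w\|\le C\min(e^{\gamma_Oz},1+z_+).
\tag{26}
$$

Decompose $\Psi=\mathbf u\cdot\hat{\mathbf k}+R$, where $\mathbf u=2\langle\hat{\mathbf k}\Psi\rangle$ and $R$ contains the harmonics $|m|\ge3$. The first harmonic obeys

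$$
\partial_t\mathbf u=\mathcal K_1\mathbf u-2\bar\Phi\,\mathbf u-4\big\langle\hat{\mathbf k}\,(P-\bar\Phi)\Psi\big\rangle .
\tag{27}
$$

By the Cauchy–Schwarz inequality and Eqs. (23) and (26), the last term gives a source $|j|\le Ce^{-2t}\omega(z)$. The potential $2\bar\Phi$ satisfies (H1) and (H2), and it converges to $2W$. Lemma 3 therefore applies to each component of $\mathbf u$, with the same function $h=h_{2W}$. We call the two resulting constants $\mathbf a$.

The remainder $R$ obeys an equation with the non-negative projected potential $2P$. Its source is the projection of $-2(P-\bar\Phi)\,\mathbf u\cdot\hat{\mathbf k}$. With the weight of Eq. (8), the norm of this source is at most $Ce^{-2t}$, uniformly in $x$. Furthermore,

$$
\chi_1(\gamma_O)-\chi_3(\gamma_O)=\frac1{\gamma_O+\frac12}+\frac1{\frac32-\gamma_O}>2 .
$$

The norm bound with $n=3$ now gives

$$
\sup_x\,e^{\gamma_Ox-\chi_1(\gamma_O)t}\|R\|\le Ce^{-2t}.
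\tag{28}
$$

The higher harmonics are thus exponentially small compared with the right-hand side of Eq. (25).

### C. Solution

**Theorem.** Let $\epsilon=0$ or $1$, and let the initial conditions satisfy Eq. (6). Then there are a scale $Q_0$ and a vector $\mathbf a$ with the following properties. Put

$$
Q_s^2=Q_0^2\,e^{vt}(1+t)^{-3/(2\gamma_c)},\qquad z=\ln(k^2/Q_s^2).
$$

1. Uniformly in $z$, as $t\to\infty$,
$$
\Big\|\,t^{-\beta}e^{\lambda t}e^{\gamma_Oz}\,\Psi-(\mathbf a\cdot\hat{\mathbf k})\,h(z)\,e^{-z^2/2\sigma^2t}\Big\|=o(1)(1+z_+).
\tag{29}
$$
The function $h>0$ does not depend on the initial conditions or on $\epsilon$. It is uniquely fixed by the boundedness of $h-z_+$ and by the equation for $F=e^{-\gamma_Oz}h$,
$$
\mathcal K_1F+vF'-2WF=-\lambda F .
\tag{30}
$$

2. Uniformly in $\mathbf r$,
$$
O(\mathbf r,Y)=t^\beta e^{-\lambda t}\Big[(\mathbf a\cdot\hat{\mathbf r})\,\mathcal F(rQ_s)+o(1)\,r^2Q_s^2\Big],
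\tag{31}
$$
where
$$
\mathcal F(\tau)=\tau^2\int_0^\infty dq\,q^{1-2\gamma_O}J_1(q\tau)\,h(\ln q^2).
$$

3. For $\tau\to0$,
$$
\mathcal F(\tau)=2^{1-2\gamma_O}\frac{\Gamma(\frac32-\gamma_O)}{\Gamma(\frac12+\gamma_O)}\,\tau^{2\gamma_O}\Big[\ln\frac1{\tau^2}+O(1)\Big].
\tag{32}
$$

4. Suppose the initial conditions are mirror-symmetric about the axis of a unit vector $\mathbf e$, with $(\mathbf e\cdot\mathbf k)\Psi_0\ge0$ and $\Psi_0\not\equiv0$. Then $\mathbf a\cdot\mathbf e>0$. In particular, $\mathbf a\ne0$ for the example (7) whenever it satisfies Eq. (6).

*Proof.* Statement 1 follows from Eqs. (19), (25) and (28). Eq. (30) is the equation $Lh=2Wh$ of Lemma 1(c).

For statement 2 we use the inverse transform

$$
O=r^2\int\frac{d^2k}{2\pi}\sin(\mathbf k\cdot\mathbf r)\,\Psi,\qquad d^2k=\tfrac12Q_s^2e^z\,dz\,d\varphi .
$$

By Eq. (26), for $t\ge1$,

$$
t^{-\beta}e^{\lambda t}e^z\|\Psi\|\le Ce^z\min\big(1,(1+z_+)e^{-\gamma_Oz}\big).
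$$

The right-hand side is integrable because $\gamma_O>1$. Dominated convergence and the angular integration give Eq. (31).

For statement 3 substitute $q=s/\tau$. For $\tau<1$,

$$
\big|h\big(\ln s^2+\ln\tau^{-2}\big)-\ln\tau^{-2}\big|\le C+|\ln s^2| .
$$

The integral $\int_0^\infty s^{1-2\gamma_O}J_1(s)\,ds$ converges absolutely, also with an extra factor $\ln s$. It equals the coefficient in Eq. (32).

For statement 4 measure $\varphi$ from $\mathbf e$. By uniqueness the mirror symmetry persists, so $P$ is even and $\Psi$ is odd under $\varphi\to\pi-\varphi$. The reflection property of Section III A gives $\Psi\cos\varphi\ge0$. Then $u=\mathbf e\cdot\mathbf u=2\langle\Psi\cos\varphi\rangle$ satisfies

$$
\partial_tu=\mathcal K_1u-4\langle P\Psi\cos\varphi\rangle\ge\mathcal K_1u-2Uu .
$$

So $u$ lies above a solution whose constant $A$ is positive by Lemma 2. Comparing the two in Eq. (16) gives $\mathbf a\cdot\mathbf e>0$. ∎

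In terms of the saturation momentum, the overall factor is asymptotically proportional to

$$
Q_s^{-2\lambda/v}\,(\ln Q_s)^{-\frac32\left[1-\chi_1(\gamma_O)/\chi_0(\gamma_c)\right]}\simeq Q_s^{-1.692}\,(\ln Q_s)^{-1.026}.
\tag{33}
$$

Some restriction on the tail of $\Psi_0$ is necessary. For $\epsilon=0$, direct substitution shows that $O=(\mathbf q\cdot\mathbf r)(1-N)$ solves Eq. (2) for any constant vector $\mathbf q$. This extends the fixed point of the linear equation noted in Ref. [16]. For this solution $O/(1-N)$ falls only as $1/Q_s$ at fixed $rQ_s$. Its behaviour $O\sim r$ for small dipoles is excluded by Eq. (6), and three-gluon exchange does not produce it.

## V. Conclusions

We have obtained the leading large-rapidity term of the Odderon amplitude with the full leading-order kernel. It bears on the three findings of Ref. [6] as follows.

(i) The exponents near the saturation scale do follow from linear evolution. Ref. [6] looked for a line of constant amplitude, on which the group and phase velocities agree, and found none. The relevant condition is that the group velocity of the Odderon equals the velocity of the Pomeron front, as in Ref. [10]. The non-linear term then acts as an absorptive boundary.

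(ii) The decrease with energy is confirmed, and its law is $t^{0.996}e^{-4.131\,t}$ at fixed $rQ_s$. The exponential law of Ref. [10] misses a factor that grows almost linearly with rapidity.

(iii) Geometric scaling is broken asymptotically only by this overall factor. The shape converges to the universal function $\mathcal F$, and Eq. (29) shows that scaling extends over the window $z\ll\sigma\sqrt t$.

These results hold at fixed coupling, in the mean-field approximation, and with the impact parameter treated as a parameter. For the coupled system they also require $P_0+\Psi_0\ge0$. The profile is determined by Eq. (30), but not in closed form. We give no rate of convergence, so there is no conflict with the absence of scaling at the rapidities studied in Refs. [7–9]. Running coupling and the full impact-parameter dependence are not covered.
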